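\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hc}{\mathcal{H}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\Oq}{\mathcal{O}_q(\mathcal{M}_{m,p}(\bbK))}
\newcommand{\MC}{\mathcal{M}_{m,p}(\bbC)}
\newcommand{\OM}{\mathcal{O}(\MC)}
\newcommand{\Mtnn}{\mathcal{M}_{m,p}^{\ge0}(\bbR)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Quantum matrices, totally nonnegative cells and symplectic leaves
via three-term relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Goodearl, Launois and Lenagan says that the same families of
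minors are selected by the torus-invariant prime ideals of quantum matrices,
by the torus orbits of symplectic leaves of complex matrices, and by the
non-empty totally nonnegative cells. We give a short proof, over any field
and for any parameter $q$ that is not a root of unity, which classifies none
of these objects. A commutation relation prevents cancellation in the
three-term identities between minors, just as positivity does, and this is
enough to build a totally nonnegative matrix with the required vanishing
minors. The converse follows from row reduction and the Cauchy--Binet formula.
\end{abstract}

{\footnotesize\noindent
{\it 2020 Mathematics Subject Classification.} 16T20; 15B48, 17B63, 53D17.\\
{\it Key words and phrases.} Quantum minors; prime ideals; total
nonnegativity; symplectic leaves; Pl\"ucker relations.\par}

\section*{Introduction}

Cauchon \cite{Cau} classified the torus-invariant primes of the quantum matrix
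algebra $\Oq$. Brown, Goodearl and Yakimov \cite{BGY} classified the torus
orbits of symplectic leaves in $\MC$, and Postnikov \cite{Pos} the cells of
the space $\Mtnn$ of totally nonnegative matrices. Goodearl, Launois and
Lenagan \cite{GLL1,GLL2} then showed that the three theories agree minor by
minor. The purpose of this note is to prove their theorem
\cite[Theorem 4.2]{GLL2} directly.
\medskip

\noindent{\bf Theorem~\ref{main}.}
{\em Fix a field $\bbK$ and an element $q\in\bbK^\times$ that is not a root of
unity. For a family $\fc$ of minors of an $m\times p$ matrix, with quantum
counterpart $\fc_q\subseteq\Oq$, the following conditions are equivalent.
\begin{enumerate}
\item The cell of $\Mtnn$ defined by $\fc$ is non-empty.
\item For some $(\bbC^\times)^{m+p}$-orbit of symplectic leaves in $\MC$, the
minors vanishing on its closure are exactly those in $\fc$.
\item For some $(\bbK^\times)^{m+p}$-invariant prime ideal of $\Oq$, the
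quantum minors it contains are exactly those in $\fc_q$.
\end{enumerate}}

The idea can be seen in the familiar case of a $2\times2$ matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with determinant
$\Delta$. If the matrix is totally nonnegative and $ad=0$, then both summands
in $ad=\Delta+bc$ vanish. For a quantum matrix over a domain we have
$ad=\Delta_q+qbc$, and both summands again vanish when $ad=0$, because then
$da=0$ and $ad-da=(q-q^{-1})bc$. In a Poisson domain, $\{a,d\}=2bc$ has the
same effect.

In Section~\ref{sec:three} we extend this observation to three-term relations
between minors of any size. We call a pattern of non-zero minors
\emph{admissible} if it shows no cancellation in these relations and is
compatible with Laplace expansion. Proposition~\ref{realise} realises every
admissible pattern by a totally nonnegative matrix, one entry at a time. This
gives (2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). For the converses, we build
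a totally nonnegative matrix by elementary operations and copy each operation
in the quantum and Poisson settings (Proposition~\ref{lift}). Both settings
are handled by the same argument.

The original proof starts from the classifications of \cite{Cau,BGY} and
follows every minor through the deleting-derivations and restoration
algorithms, using formulae of Launois \cite{Lau}. The most direct later route
to (1)$\Leftrightarrow$(3) that we know compares Postnikov's networks with
Casteels' description of quantum minors by disjoint paths \cite{Cas1,Cas2};
Launois, Lenagan and Nolan \cite{LLN} carried this over to grassmannians. That
route still rests on Cauchon's theory, and it needs a quantum Lindstr\"om lemma
as well. Yakimov \cite{Yak} studies the invariant primes through representation
theory. None of these tools appears below. We quote only the complete primeness
of the primes of $\Oq$, the standard rules for quantum minors in
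\S\ref{sec:rules}, and the basic facts on the Poisson structure in
Section~\ref{sec:poisson}. The works just cited also give parametrisations and
generators of the invariant primes, which we do not recover.

Several ingredients have precedents. The identities of
Lemma~\ref{identities} are matrix forms of known relations in the $2\times4$
quantum grassmannian; see \cite{KLR,LR}. Proposition~\ref{realise} is a matrix
version of da Silva's conjecture that positively oriented matroids are
realisable, proved by Ardila, Rinc\'on and Williams \cite{ARW}; we prove the
version we need from scratch. Three-term relations are used to propagate
information from a few minors to all of them in the tropical work of Speyer
and Williams \cite{SW} and of Boretsky \cite{Bor}, and one test minor per entry
is used to recognise cells in \cite{LL}. The row reduction is due to Whitney
\cite{Whi} (see also Cryer \cite{Cry}), and we include its proof. Multiplying
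elementary quantum matrices is a standard construction, going back at least to
Levendorskii and Soibelman \cite{LS}.
\medskip

Our conventions are as follows.

$\bullet$ $\bbK$ is any field, and $q\in\bbK^\times$ is not a root of unity.

$\bullet$ An \emph{index pair} $S=(I|\Lambda)$ consists of a set of rows and a
set of columns of the same size, possibly empty. Juxtaposition denotes disjoint
union, so that $Iki=I\sqcup\{k,i\}$.

$\bullet$ For $M=(x_{i\alpha})$, $I=\{i_1<\dots<i_n\}$ and
$\Lambda=\{\alpha_1<\dots<\alpha_n\}$, the quantum minor is
\[
[I|\Lambda]_q(M)=\sum_{\sigma}(-q)^{\ell(\sigma)}
x_{i_1\alpha_{\sigma(1)}}\cdots x_{i_n\alpha_{\sigma(n)}},
\]
summed over the permutations of $1,\dots,n$. The ordinary minor is
$[I|\Lambda](M)$. Empty minors equal $1$, and $M$ is omitted when it is clear.

$\bullet$ The \emph{support} $\supp M$ is the set of index pairs whose minor
(quantum minor, for a quantum matrix) is non-zero.

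$\bullet$ A real matrix is \emph{totally nonnegative} if it has no negative
minor. The \emph{cell} defined by $\fc$ consists of the totally nonnegative
matrices whose vanishing minors are exactly the members of $\fc$.

\section{Quantum matrices and their $\hc$-primes.}

\subsection{Rules for quantum minors.}\label{sec:rules}

A matrix $M=(x_{i\alpha})$ over a $\bbK$-algebra is \emph{$q$-quantum} if
$xy=qyx$ whenever the entry $x$ precedes the entry $y$ in a row or in a column,
and
\[
bc=cb,\qquad ad-da=(q-q^{-1})bc
\]
for each $2\times2$ submatrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The algebra
$R=\Oq$ is generated by the entries $X_{i\alpha}$ of the universal $m\times p$
$q$-quantum matrix. We use four standard rules.

\begin{enumerate}
\item[(Q1)] \emph{Transposition.} If $M$ is $q$-quantum, so is $M^{t}$, and
$[I|\Lambda]_q(M^t)=[\Lambda|I]_q(M)$.

\item[(Q2)] \emph{Laplace expansion.} In a $q$-quantum matrix, for each
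$i\in I$,
\[
[I|\Lambda]_q=\sum_{\beta\in\Lambda}(-q)^{n_\beta}x_{i\beta}
[I\setminus i\,|\,\Lambda\setminus\beta]_q
\]
for certain integers $n_\beta$. There is a similar expansion along each column.

\item[(Q3)] \emph{Cauchy--Binet.} If $E$ and $M$ are $q$-quantum of sizes
$m\times m$ and $m\times p$, and the entries of $E$ commute with those of $M$,
then $EM$ is $q$-quantum and
\[
[I|\Lambda]_q(EM)=\sum_L[I|L]_q(E)\,[L|\Lambda]_q(M).
\]

\item[(Q4)] \emph{Muir's law.} Suppose that
$\sum_s c_s[I_s|\Lambda_s]_q[I'_s|\Lambda'_s]_q=0$ in $R$, with $c_s\in\bbK$.
If the index pair $(I|\Lambda)$ uses none of the rows and columns occurring in
this relation, then
\[
\sum_s c_s[II_s|\Lambda\Lambda_s]_q\,[II'_s|\Lambda\Lambda'_s]_q=0.
\]
\end{enumerate}

For (Q1)--(Q3) see \cite[Chapters 3 and 4]{PW}. Rule (Q4) is due to Krob and
Leclerc \cite[Theorem 3.4]{KL}, and \cite[Proposition 1.3]{LR} proves it in a
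few lines by applying the antipode twice. It is stated there for square
matrices. One reduces to that case by keeping only the rows and columns
involved and adding unused ones to make the matrix square.

\subsection{$\hc$-primes and quantum models.}

The element $(a_1,\dots,a_m,b_1,\dots,b_p)$ of $\hc=(\bbK^\times)^{m+p}$ acts on
$R$ by $X_{i\alpha}\mapsto a_ib_\alpha X_{i\alpha}$. By an \emph{$\hc$-prime}
we mean an $\hc$-invariant prime ideal. Since $q$ is not a root of unity, $R/P$
is a domain for every prime ideal $P$ \cite[Theorem 3.2]{GL}.

\begin{defi}
A \emph{quantum model} is a $q$-quantum matrix over a $\bbK$-algebra that is a
domain.
\end{defi}

\begin{lem}\label{qmodel}
The supports of the $m\times p$ quantum models are precisely the sets
$\{S\mid [S]_q\notin P\}$, where $P$ is an $\hc$-prime of $R$.
\end{lem}

\begin{proof}
Given $P$, use the model $(X_{i\alpha}+P)$. Conversely, let $(x_{i\alpha})$ be
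a model over $D$. Adjoin central indeterminates $s_i,t_\alpha$, and let $P$ be
the kernel of the homomorphism
\[
R\longrightarrow D[s_1,\dots,s_m,t_1,\dots,t_p],\qquad
X_{i\alpha}\longmapsto s_it_\alpha x_{i\alpha}.
\]
The target is a domain, and the map is equivariant when $\hc$ rescales the
indeterminates. Hence $P$ is an $\hc$-prime. Each quantum minor is sent to a
monomial times the corresponding quantum minor of the model.
\end{proof}

\section{Poisson matrices and symplectic leaves.}\label{sec:poisson}

\subsection{The standard bracket.}\label{sec:bracket}

Call a matrix over a complex Poisson algebra a \emph{Poisson matrix} if
$\{x,y\}=xy$ whenever $x$ precedes $y$ in a row or in a column, and
\[
\{b,c\}=0,\qquad \{a,d\}=2bc
\]
for each $2\times2$ submatrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The standard
bracket on $\OM=\bbC[Y_{i\alpha}]$ is the one that makes $(Y_{i\alpha})$ a
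Poisson matrix.

This bracket is a semiclassical limit. The quantum matrix algebra over
$\bbC[z^{\pm1}]$, with parameter $z$, is free on the ordered monomials, so an
identity in it can be checked over the field $\bbC(z)$. Setting $z=1$ gives
$\OM$, and $(fg-gf)/(z-1)$ specialises to the bracket. In the limit, (Q3)
becomes the familiar fact that matrix multiplication is a Poisson map: if $E$
and $M$ are Poisson matrices and the entries of $E$ Poisson-commute with those
of $M$, then $EM$ is a Poisson matrix.

\subsection{$\hc$-orbits of leaves and Poisson models.}

The symplectic leaves of $\MC$ are connected immersed complex submanifolds
whose tangent spaces are spanned by the Hamiltonian vector fields
$\{Y_{i\alpha},-\}$. The leaf through a point consists of the points reached
from it by finitely many local flows of these fields. Here the torus
$\hc=(\bbC^\times)^{m+p}$ rescales rows and columns, and the \emph{$\hc$-orbit}
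of a leaf $\lc$ is $\hc\lc=\bigcup_{h\in\hc}h\lc$.

\begin{defi}
A \emph{Poisson model} is a Poisson matrix over a complex Poisson algebra that
is a domain.
\end{defi}

\begin{lem}\label{pmodel}
The supports of the $m\times p$ Poisson models are precisely the sets
$\{S\mid [S]\text{ is not identically zero on }\overline{\hc\lc}\}$, where
$\lc$ is a symplectic leaf of $\MC$.
\end{lem}

\begin{proof}
This is the usual passage between leaves and Poisson primes (compare
\cite[Section 3]{BG}). Minors are $\hc$-eigenvectors, so a minor vanishes on
$\overline{\hc\lc}$ if and only if it vanishes on $\lc$.

Let $P$ be the ideal of polynomials vanishing on a leaf $\lc$. It is prime,
because the holomorphic functions on a connected complex manifold form a
domain. It is a Poisson ideal, because Hamiltonian fields are tangent to $\lc$.
So $(Y_{i\alpha}+P)$ is a model with the required support.

Conversely, a model over $D$ defines a Poisson homomorphism $\OM\to D$, whose
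kernel $P$ is a Poisson prime. By the Nullstellensatz, the zero set $Z$ of $P$
has a point at which the product of the minors outside $P$ is non-zero. Let
$\lc$ be the leaf through this point. If $\gamma$ is an integral curve of
$\xi=\{Y_{i\alpha},-\}$ with $\gamma(0)\in Z$, and $f\in P$, then
\[
(f\circ\gamma)^{(n)}(0)=(\xi^nf)(\gamma(0))=0\qquad(n\ge0).
\]
So $\gamma$ stays in $Z$, and therefore $\lc\subseteq Z$. The minors vanishing
on $\lc$ are thus exactly those in $P$.
\end{proof}

\section{Three-term relations and admissible sets.}\label{sec:three}

\subsection{Exchanges.}

\begin{defi}
An \emph{exchange} consists of six index pairs $S,T,U,V,S^+,T^+$. The first
four are given by one line of the table
\[
\begin{array}{c|l|llll}
\text{type}&&S&T&U&V\\ \hline
\mathrm{I}&k<i,\ \beta<\alpha
 &(I|\Lambda)&(Ik|\Lambda\beta)&(Ik|\Lambda\alpha)&(Ii|\Lambda\beta)\\
\mathrm{II}&k<i,\ \beta<\gamma<\alpha
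 &(Ik|\Lambda\beta)&(Ik|\Lambda\gamma)&(Ik|\Lambda\alpha)
 &(Iki|\Lambda\beta\gamma)\\
\mathrm{III}&k<l<i,\ \beta<\alpha
 &(Ik|\Lambda\beta)&(Il|\Lambda\beta)&(Ii|\Lambda\beta)
 &(Ikl|\Lambda\beta\alpha)
\end{array}
\]
where $(I|\Lambda)$ is any index pair avoiding the rows and columns named in
that line. The pairs $S^+$ and $T^+$ are obtained from $S$ and $T$ by adjoining
row $i$ and column $\alpha$.
\end{defi}

Thus $T$ arises from $S$ by adjoining a row and a column, by replacing one
column index with a larger one, or by replacing one row index with a larger
one. We write $S\to T$ for any of these three moves.

\begin{lem}\label{identities}
Put $\varepsilon=0$ for an exchange of type {\rm I}, and $\varepsilon=1$ for
the other types. Then, in $R$,
\begin{align}
[T]_q[S^+]_q&=q^{-\varepsilon}[S]_q[T^+]_q+q\,[U]_q[V]_q,\label{q1}\\
[T]_q[S^+]_q&=q^{-\varepsilon}[S^+]_q[T]_q+(q-q^{-1})[U]_q[V]_q,\label{q2}
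\end{align}
and, in $\OM$,
\begin{align}
[T][S^+]&=[S][T^+]+[U][V],\label{c1}\\
\{[T],[S^+]\}&=-\varepsilon\,[T][S^+]+2\,[U][V].\label{c2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{q1} and \eqref{q2} we may take $I=\Lambda=\emptyset$, by (Q4). In
type I they are then the definition of a $2\times2$ quantum minor and a
defining relation of $R$. Type III is the transpose of type II.

In type II, write the $2\times3$ submatrix concerned with rows $(a_1,a_2,a_3)$
and $(b_1,b_2,b_3)$, and put $\Delta_{rs}=a_rb_s-qa_sb_r$. In terms of
$f=a_2a_1b_3$, $g=a_3a_1b_2$ and $h=a_3a_2b_1$, the defining relations give
\begin{align*}
[T]_q[S^+]_q&=a_2\Delta_{13}=f-q^2h,\\
[S]_q[T^+]_q&=a_1\Delta_{23}=qf-q^2g,\\
[U]_q[V]_q&=a_3\Delta_{12}=g-qh,\\
[S^+]_q[T]_q&=\Delta_{13}a_2=qf-(q^2-1)g-qh.
\end{align*}
Both identities follow. Their semiclassical limits (\S\ref{sec:bracket}) are
\eqref{c1} and \eqref{c2}.
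\end{proof}

\subsection{Absence of cancellation.}

\begin{defi}
A set $\Sigma$ of index pairs of an $m\times p$ matrix is \emph{admissible} if
it contains $(\emptyset|\emptyset)$ and satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] If $(Ii|\Lambda\alpha)\in\Sigma$ and $I\ne\emptyset$, then
$(I\setminus k\,|\,\Lambda\setminus\beta)\in\Sigma$ for some $k\in I$ and
$\beta\in\Lambda$.
\item[(A2)] For every exchange,
\[
\{T,S^+\}\subseteq\Sigma\quad\Longleftrightarrow\quad
\{S,T^+\}\subseteq\Sigma\ \text{ or }\ \{U,V\}\subseteq\Sigma.
\]
\end{enumerate}
\end{defi}

\begin{prop}\label{admissible}
The support of a quantum or Poisson model is admissible. The support of any
real matrix satisfies {\rm(A1)}.
\end{prop}

\begin{proof}
Expand the minor indexed by $(Ii|\Lambda\alpha)$ along row $i$. Expand each
resulting minor along column $\alpha$ if it uses that column, and along any
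column otherwise. Every term now has a factor indexed by some
$(I\setminus k\,|\,\Lambda\setminus\beta)$. This proves (A1) in all three
cases.

Consider an exchange in a quantum model. If $[T]_q[S^+]_q\ne0$, then one of the
products on the right of \eqref{q1} is non-zero. If $[T]_q[S^+]_q=0$, then one
factor is zero, so $[S^+]_q[T]_q=0$ too. As $q^2\ne1$, equation \eqref{q2}
gives $[U]_q[V]_q=0$, and then \eqref{q1} gives $[S]_q[T^+]_q=0$. Since we are
in a domain, this proves (A2). For a Poisson model, argue in the same way with
\eqref{c1} and \eqref{c2}.
\end{proof}

\section{Totally nonnegative cells versus $\hc$-primes and leaves.}

\subsection{From admissible sets to totally nonnegative matrices.}

A move $S\to T$ increases the sum of all the row and column indices, so every
chain of moves in a given matrix is finite.

\begin{lem}\label{terminal}
Let $B$ be a real matrix, possibly empty. Exactly one $S_0\in\supp B$ admits no
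move to another member of $\supp B$.
\end{lem}

\begin{proof}
Such a pair $S_0=(I|\Lambda)$ exists, since $\supp B$ contains the empty pair.
All minors obtained from it by adjoining a row and a column vanish. Its Schur
complement is therefore zero, and $|I|=\operatorname{rank}B$. Hence the rows
$I$ form a basis of the row space and the columns $\Lambda$ span the column
space. In particular, $[I'|\Lambda](B)\ne0$ for every row basis $I'$.

Suppose that a row $k\in I$ lies in the span of the rows below it. Then some
row $l>k$ is outside the span of the rows $I\setminus k$. Replacing $k$ by $l$
gives another row basis, and so a move within $\supp B$, a contradiction. Thus
$I$ consists of rows that are not in the span of the rows below them. There are
exactly $\operatorname{rank}B$ such rows, so $I$ is determined. By symmetry, so
is $\Lambda$.
\end{proof}

\begin{prop}\label{realise}
Every admissible set $\Sigma$ is the support of a totally nonnegative matrix.
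\end{prop}

\begin{proof}
Call a minor $[S]$ of a real matrix \emph{correct} if it is positive when
$S\in\Sigma$ and zero when $S\notin\Sigma$. The empty minor is correct. We
choose the entries $a_{i\alpha}$ in lexicographic order, so that every minor
formed from the entries chosen so far is correct.

Suppose that $a_{i\alpha}$ is the next entry. Let $B$ be the submatrix in the
rows above $i$ and the columns to the left of $\alpha$. The new minors are the
$[S^+]$, where $S$ is an index pair of $B$ and $S^+$ is obtained by adjoining
row $i$ and column $\alpha$. Each move $S\to T$ in $B$ gives an exchange, and
by \eqref{c1} an identity
\begin{equation}\label{step}
[T][S^+]=[S][T^+]+[U][V].
\end{equation}
Here $[S]$, $[T]$, $[U]$ and $[V]$ involve only earlier entries, so they are
correct.

Take $S_0$ from Lemma~\ref{terminal}. The minor $[S_0^+]$ is an affine function
of $a_{i\alpha}$ with non-zero slope $[S_0]$. Choose $a_{i\alpha}$ so that
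\[
[S_0^+]=1\ \text{ if }S_0^+\in\Sigma,\qquad [S_0^+]=0\ \text{ otherwise.}
\]
We check that the other new minors are correct.

$\bullet$ \emph{Let $S\in\supp B$ with $S\ne S_0$.} There is a move $S\to T$
with $T\in\supp B$, so $[T]>0$ and $T\in\Sigma$. By descending induction on the
sum of the indices, $[T^+]$ is correct. The right side of \eqref{step} is
therefore nonnegative, and it is positive exactly when
$\{S,T^+\}\subseteq\Sigma$ or $\{U,V\}\subseteq\Sigma$. By (A2), this happens
exactly when $S^+\in\Sigma$. So $[S^+]$ is correct.

$\bullet$ \emph{Let $T$ be an index pair of $B$ outside $\supp B$.} Then $T$ is
non-empty and $T\notin\Sigma$. We show that $T^+\notin\Sigma$ and $[T^+]=0$.
Consider the pairs $S$ obtained from $T$ by deleting a row and a column. If all
have $[S]=0$, then none is in $\Sigma$, and the two assertions follow from (A1)
for $\Sigma$ and (A1) for real matrices. Otherwise, choose such an $S$ with
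$[S]>0$, so that $S\in\Sigma$, and use the exchange given by $S\to T$. Since
$T\notin\Sigma$, condition (A2) gives $T^+\notin\Sigma$ and
$\{U,V\}\not\subseteq\Sigma$. Now $[T]=0$ and $[U][V]=0$, so \eqref{step} gives
$[T^+]=0$.

Once the last entry has been chosen, every minor is correct.
\end{proof}

\subsection{From totally nonnegative matrices to models.}

\begin{lem}[Whitney's reduction]\label{whitney}
Let $A=(a_{i\alpha})$ be totally nonnegative, let $r\ge2$, and put $l=r-1$.
Assume that $a_{l1},a_{r1}>0$ and that $a_{i1}=0$ for $i>r$. Then the matrix
$A'$ obtained by subtracting $a_{r1}/a_{l1}$ times row $l$ from row $r$ is
totally nonnegative.
\end{lem}

\begin{proof}
All minors written in this proof are minors of $A'$. We show that
$[J|\Lambda]\ge0$ by induction on $|J|$. The minor is the same as in $A$ unless
$r\in J$ and $l\notin J$, so assume that this is the case.

Suppose first that $r=\min J$. The first column of $A'$ vanishes in the rows
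$J$, so $[J|\Lambda]=0$ if $1\in\Lambda$. If $1\notin\Lambda$, then
$a_{l1}[J|\Lambda]=[Jl|\Lambda1]$, and this last minor is the same as in $A$.

Suppose next that $J=Ikr$ with $k<l$. If $[Ikl|\Lambda]=0$, the row operation
has not changed $[J|\Lambda]$. Otherwise, expansion along row $k$ gives
$\Gamma=\Lambda\setminus\alpha$ with $[Il|\Gamma]\neq0$, and hence
$[Il|\Gamma]>0$. We have
\[
[Il|\Gamma]\,[Ikr|\Lambda]=[Ik|\Gamma]\,[Ilr|\Lambda]+[Ir|\Gamma]\,[Ikl|\Lambda].
\]
Indeed, this is \eqref{c1} in type III when $\alpha=\max\Lambda$, and moving
column $\alpha$ to the end multiplies all three terms by the same sign. On the
right, $[Ir|\Gamma]\ge0$ by induction, and the other three minors are the same
as in $A$. So $[J|\Lambda]\ge0$.
\end{proof}

\begin{prop}\label{lift}
The support of a totally nonnegative matrix is the support of a quantum model,
and also of a Poisson model.
\end{prop}

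\begin{proof}
Fix one of the two kinds of model. Say that a totally nonnegative matrix
\emph{lifts} if a model of that kind and of the same size has the same support.
Suppose that $A'$ lifts to a model $M$ over $D$. We claim that $A$ lifts if it
is obtained from $A'$ by one of the following operations:
\begin{enumerate}
\item[(a)] transposing;
\item[(b)] inserting a zero row or column;
\item[(c)] forming $\left(\begin{smallmatrix}a&0\\0&A'\end{smallmatrix}\right)$
with $a>0$;
\item[(d)] adding $t$ times row $r-1$ to row $r$, with $t>0$.
\end{enumerate}
For (a)--(c), do the same to $M$, with $1$ in place of $a$. The defining
relations are immediate, and the two supports change in the same way.

For (d), put $l=r-1$. Form $D'$ by adjoining to $D$ variables $u,v,w$ that
commute (respectively, Poisson-commute) with $D$ and satisfy
\begin{align*}
&uv=qvu,&&vw=qwv,&&uw=wu&&\text{(quantum case)},\\
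&\{u,v\}=uv,&&\{v,w\}=vw,&&\{u,w\}=0&&\text{(Poisson case)}.
\end{align*}
Then $D'$ is an iterated skew polynomial ring, or a polynomial ring, over $D$.
So it is a domain, and it is free over $D$ on the ordered monomials in $u,v,w$.
Let $E$ be the identity matrix with its block in rows and columns $l,r$
replaced by $\left(\begin{smallmatrix}u&0\\v&w\end{smallmatrix}\right)$. No
non-zero entry of $E$ is strictly north-east of another, so the displayed
relations say exactly that $E$ is a $q$-quantum (respectively, Poisson) matrix.
Hence $EM$ is a model over $D'$.

Apply the Cauchy--Binet formula, reading quantum minors in the quantum case.
For $l,r\notin I$ it gives
\begin{align*}
[Ir|\Lambda](EM)&=w\,[Ir|\Lambda](M)+v\,[Il|\Lambda](M),\\
[Ir|\Lambda](A)&=[Ir|\Lambda](A')+t\,[Il|\Lambda](A').
\end{align*}
Each sum is zero exactly when both of its minors are zero: the first because
$v$ and $w$ are independent over $D$, and the second by nonnegativity. For any
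other row set, the minor of $M$ is multiplied by $1$, $u$ or $uw$, and the
minor of $A'$ is unchanged. Thus $\supp EM=\supp A$, and the claim is proved.

Now let $A$ be totally nonnegative of size $m\times p$, with $n$ non-zero
entries. We show that $A$ lifts by induction on $m+p+n$. A matrix with no rows
or no columns lifts trivially, and by (b) we may assume that $A$ has no zero
row or column. If $a_{i1}=0<a_{k1}$ with $i<k$, then
\[
0\le[ik|1\alpha]=-a_{i\alpha}a_{k1}\qquad(\alpha>1),
\]
which would make row $i$ zero. So the non-zero entries of the first column are
its first $r$ entries, for some $r\ge1$. Likewise, those of the first row are
its first $s$ entries, for some $s\ge1$.

If $r=s=1$, apply (c) and induction. Otherwise we may assume by (a) that
$r\ge2$. Lemma~\ref{whitney} gives a totally nonnegative $A'$ from which $A$ is
obtained by (d). Entrywise $0\le A'\le A$, and the $(r,1)$ entry of $A'$ is
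zero, so $A'$ has fewer non-zero entries than $A$. Hence $A'$ lifts, and so
does $A$.
\end{proof}

\subsection{The main theorem.}

\begin{theo}\label{main}
For a family $\fc$ of minors in $\OM$, with quantum counterpart
$\fc_q\subseteq\Oq$, the following conditions are equivalent.
\begin{enumerate}
\item The cell of $\Mtnn$ defined by $\fc$ is non-empty.
\item For some $\hc$-orbit of symplectic leaves in $\MC$, the minors vanishing
on its closure are exactly those in $\fc$.
\item For some $\hc$-prime of $\Oq$, the quantum minors it contains are exactly
those in $\fc_q$.
\end{enumerate}
They hold if and only if $\Sigma=\{S\mid[S]\notin\fc\}$ is admissible.
\end{theo}

\begin{proof}
Condition (1) says that $\Sigma$ is the support of a totally nonnegative
matrix. By Lemmas~\ref{pmodel} and~\ref{qmodel}, conditions (2) and (3) say
that it is the support of a Poisson model and of a quantum model, respectively.
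Proposition~\ref{lift} shows that (1) implies both (2) and (3). Either of these
makes $\Sigma$ admissible, by Proposition~\ref{admissible}. Admissibility
implies (1), by Proposition~\ref{realise}.
\end{proof}

\begin{rem}
The hypothesis on $q$ was used only to know that $q^2\ne1$ and that prime
ideals are completely prime. The theorem therefore holds for every
$q\in\bbK^\times$ with $q^2\ne1$, roots of unity included, if (3) is restricted
to completely prime $\hc$-invariant ideals.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{ARW} F. Ardila, F. Rinc\'on and L. Williams, \emph{Positively oriented
matroids are realizable}, J. Eur. Math. Soc. \textbf{19} (2017), 815--833.

\bibitem{Bor} J. Boretsky, \emph{Totally nonnegative tropical flags and the
totally nonnegative flag Dressian}, arXiv:2208.09128.

\bibitem{BGY} K.A. Brown, K.R. Goodearl and M. Yakimov, \emph{Poisson
structures on affine spaces and flag varieties. I. Matrix affine Poisson
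space}, Adv. Math. \textbf{206} (2006), 567--629.

\bibitem{BG} K.A. Brown and I. Gordon, \emph{Poisson orders, symplectic
reflection algebras and representation theory}, J. Reine Angew. Math.
\textbf{559} (2003), 193--216.

\bibitem{Cas1} K. Casteels, \emph{A graph theoretic method for determining
generating sets of prime ideals in quantum matrices}, J. Algebra \textbf{330}
(2011), 188--205.

\bibitem{Cas2} K. Casteels, \emph{Quantum matrices by paths}, Algebra Number
Theory \textbf{8} (2014), 1857--1912.

\bibitem{Cau} G. Cauchon, \emph{Spectre premier de $O_q(M_n(k))$: image
canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003), 519--569.

\bibitem{Cry} C.W. Cryer, \emph{Some properties of totally positive matrices},
Linear Algebra Appl. \textbf{15} (1976), 1--25.

\bibitem{GLL1} K.R. Goodearl, S. Launois and T.H. Lenagan, \emph{Totally
nonnegative cells and matrix Poisson varieties}, Adv. Math. \textbf{226}
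(2011), 779--826.

\bibitem{GLL2} K.R. Goodearl, S. Launois and T.H. Lenagan,
\emph{Torus-invariant prime ideals in quantum matrices, totally nonnegative
cells and symplectic leaves}, Math. Z. \textbf{269} (2011), 29--45;
arXiv:0909.3935.

\bibitem{GL} K.R. Goodearl and E.S. Letzter, \emph{Prime factor algebras of the
coordinate ring of quantum matrices}, Proc. Amer. Math. Soc. \textbf{121}
(1994), 1017--1025.

\bibitem{KLR} A.C. Kelly, T.H. Lenagan and L. Rigal, \emph{Ring theoretic
properties of quantum grassmannians}, J. Algebra Appl. \textbf{3} (2004),
9--30.

\bibitem{KL} D. Krob and B. Leclerc, \emph{Minor identities for
quasi-determinants and quantum determinants}, Comm. Math. Phys. \textbf{169}
(1995), 1--23.

\bibitem{Lau} S. Launois, \emph{Les id\'eaux premiers invariants de
$O_q(\mathcal{M}_{m,p}(\bbC))$}, J. Algebra \textbf{272} (2004), 191--246.

\bibitem{LL} S. Launois and T.H. Lenagan, \emph{Efficient recognition of
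totally nonnegative matrix cells}, Found. Comput. Math. \textbf{14} (2014),
371--387.

\bibitem{LLN} S. Launois, T.H. Lenagan and B.M. Nolan, \emph{Total positivity
is a quantum phenomenon: the grassmannian case}, Mem. Amer. Math. Soc.
\textbf{291} (2023); arXiv:1906.06199.

\bibitem{LR} T.H. Lenagan and L. Rigal, \emph{Quantum analogues of Schubert
varieties in the grassmannian}, Glasgow Math. J. \textbf{50} (2008), 55--70;
arXiv:math/0610794.

\bibitem{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on
compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys.
\textbf{139} (1991), 141--170.

\bibitem{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem.
Amer. Math. Soc. \textbf{89} (1991), no.~439.

\bibitem{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and
networks}, arXiv:math/0609764.

\bibitem{SW} D. Speyer and L.K. Williams, \emph{The positive Dressian equals
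the positive tropical Grassmannian}, Trans. Amer. Math. Soc. Ser. B \textbf{8}
(2021), 330--353.

\bibitem{Whi} A.M. Whitney, \emph{A reduction theorem for totally positive
matrices}, J. Analyse Math. \textbf{2} (1952), 88--92.

\bibitem{Yak} M. Yakimov, \emph{Invariant prime ideals in quantizations of
nilpotent Lie algebras}, Proc. London Math. Soc. (3) \textbf{101} (2010),
454--476.

\end{thebibliography}

\end{document}
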